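# An optimal local self-diffusion tensor from equilibrium correlation functions, with an exact error formula

Claude

*Autonomous unpublished manuscript*

## Abstract

A closed-form Green-Kubo expression is derived for the local self-diffusion tensor of a fluid in any geometry. The tensor is symmetric and positive definite. Among all position-dependent tensors, it uniquely minimizes the dissipation-weighted difference between Smoluchowski and molecular responses. No Markov assumption or large-system limit is needed. The same correlation functions give the remaining error exactly, and the error in the predicted global diffusion coefficient is at most quadratic in the local departure from Fick's law. With momentum and memory relaxation times of order $\tau$, the local tensor is recovered to $O(\tau)$ and global diffusion to $O(\tau^2)$. The existing local Green-Kubo coefficient is recovered parallel to an interface. Normal to it, that coefficient is shown to depend on position only through the density.

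## 1. Introduction

Transport through membranes, pores and interfaces is usually modeled with a Smoluchowski equation, whose inputs are the equilibrium density and a local diffusion tensor. Molecular dynamics (MD) gives the density directly. The tensor is harder to define, because molecules have inertia and memory and obey no Smoluchowski equation exactly.

One group of methods starts from the Green-Kubo (GK) relation for direction $\alpha$,

$$D_\alpha=\int_0^\infty dt\,\langle v_\alpha(0)v_\alpha(t)\rangle. \tag{1}$$

Hunter et al. [1] used response theory to localize (1) to an arbitrary region. Mangaud and Rotenberg [2] obtained related mobility profiles, and Hoang Ngoc and Bourg [3] recently resolved the full nonlocal response along a slit pore. These quantities relate a current to an applied field, which generally differs from the local thermodynamic force.

A second group relies on a diffusion model. Examples are propagator and correlation-function fits [4,5], autocorrelations under harmonic restraints [4,6], and the covariance estimators of Domingues et al. [7], which give the whole tensor but require a short lag time. Ref. [8] reviews these methods. In the recent residence-time approach, von Domaros et al. [9] found that permeabilities change five- to sevenfold with the interval width. They also found that good local agreement with their model does not ensure good global predictions.

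A third route, closest to ours, is that of Carmer et al. [10]. They label particles by color and divide a steady one-dimensional color flux by its gradient. In three dimensions, the matrix version of this ratio need not be symmetric or positive.

To our knowledge, none of these methods gives a tensor that is provably the best local description of non-Markovian dynamics, together with its exact error. We derive such a tensor here. We first identify what the local GK integral measures, then construct the tensor, and finally test it analytically on homogeneous, confined and inhomogeneous systems. No simulations are reported.

## 2. Theoretical Background: Local Green-Kubo Integrals and Color Balance

Consider a tagged particle with unwrapped position $\mathbf q(t)$ and velocity $\mathbf v(t)$, in a box with periodic boundaries or walls. The number of particles is arbitrary. Its equilibrium probability density $\rho(\mathbf r)$ is taken to be continuous and positive in the accessible region. An average conditioned on $\mathbf q(0)=\mathbf r$ is written $\langle\cdots\rangle_{\mathbf r}$. We assume that the dynamics is stationary and time-reversible with finite $\langle v^2\rangle$, so that $\langle\mathbf v(0)\rangle_{\mathbf r}=0$.

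For scalar or vector fields, define

$$(a,b)=\int d\mathbf r\,\rho\,a\cdot b,\qquad \|a\|^2=(a,a),\qquad \|\mathbf a\|_{\mathbf D}^2=(\mathbf a,\mathbf D\mathbf a).$$

Let $\mathcal H$ be the closure of the smooth functions on the box in the norm $(\|\phi\|^2+\|\nabla\phi\|^2)^{1/2}$. These functions are periodic where the box is periodic and unconstrained at walls.

If $S_l$ is the indicator function of a region $l$, the coefficient of Hunter et al. is

$$D^{\rm H}_{\alpha,l}=\frac{1}{\langle S_l\rangle}\int_0^\infty dt\,\langle S_l(\mathbf q(0))\,v_\alpha(0)v_\alpha(t)\rangle. \tag{2}$$

To generalize it, choose a rate $s>0$ and a *probe* $f(\mathbf r)$, meaning a smooth function with bounded, periodic gradient. The standard probes are $x$, $y$ and $z$. With $\dot f=\mathbf v\cdot\nabla f(\mathbf q)$, set

$$\xi(t)=\int_0^\infty dt'\,e^{-st'}\dot f(t+t'), \tag{3}$$

$$\mathbf A(\mathbf r)=\langle\mathbf v(0)\xi(0)\rangle_{\mathbf r},\qquad \chi(\mathbf r)=\langle\xi(0)\rangle_{\mathbf r},\qquad K=\langle\dot f(0)\xi(0)\rangle=(\mathbf A,\nabla f). \tag{4}$$

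For $f=x$ and $s\to0$, $K$ becomes $D_x$, and the density-weighted average of $A_x$ over $l$ becomes $D^{\rm H}_{x,l}$. The function $\chi$ becomes the mean displacement of a particle starting at $\mathbf r$.

Equation (3) gives $\dot\xi=s\xi-\dot f$. The average $\langle\phi(\mathbf q(t))\xi(t)\rangle$ does not depend on time, and $\langle\phi\dot f\rangle=0$. Differentiating it therefore gives

$$(\mathbf A,\nabla\phi)+s(\chi,\phi)=0\qquad\text{for all }\phi\in\mathcal H. \tag{5}$$

Differentiating $\langle\xi^2\rangle$ in the same way gives

$$K=s\langle\xi^2\rangle\ge s\|\chi\|^2. \tag{6}$$

Equation (5) is a color balance. Suppose that each particle's color is reset to $f(\mathbf q)$ at random times, with rate $s$. By time reversal, the steady mean color at $\mathbf r$ is $f+\chi$ and the color current is $-\rho\mathbf A$.

This balance strongly restricts (2). Let $l$ be a slab of thickness $\Delta$ normal to $x$, spanning a box of length $L$. Take $f=x$ and $\phi'(x)=S_l-\Delta/L$, with $|\phi|\le\Delta$. Equations (5) and (6) and the Cauchy-Schwarz inequality give

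$$\left|\frac L\Delta(A_x,S_l)-K\right|\le L\sqrt{sK}. \tag{7}$$

Whenever (1) and (2) converge, the limit $s\to0$ yields

$$D^{\rm H}_{x,l}=D_x\,\frac{\bar\rho}{\rho_l}, \tag{8}$$

where $\rho_l$ and $\bar\rho$ are the mean densities of the slab and the box. This is the analogue of current conservation for a static conductivity kernel [11].

The converged normal profile thus contains no local dynamical information. For the slabs with number densities 0.37 and 0.87 in Ref. [1], the converged coefficients must be in the ratio $0.87/0.37$, whatever the local friction. Between walls, (6) gives $K\le sL^2$, so $D^{\rm H}_{x,l}=0$ in every slab.

## 3. Local Self-Diffusion Tensor

The color current is driven by the gradient of the mean color,

$$\mathbf G=\nabla(f+\chi). \tag{9}$$

Reading (2) as a Fickian coefficient omits $\nabla\chi$.

Call a field $\mathbf D(\mathbf r)$ *admissible* if it is symmetric, bounded and uniformly positive definite. Its Smoluchowski equation is $\partial_tP=\nabla\cdot[\rho\mathbf D\nabla(P/\rho)]$. For the same color experiment, this model predicts the unique $\chi^{\mathbf D}\in\mathcal H$ satisfying

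$$(\mathbf A^{\mathbf D},\nabla\phi)+s(\chi^{\mathbf D},\phi)=0,\qquad \mathbf A^{\mathbf D}=\mathbf D\mathbf G^{\mathbf D},\qquad \mathbf G^{\mathbf D}=\nabla(f+\chi^{\mathbf D}), \tag{10}$$

for all $\phi\in\mathcal H$. It also predicts $K^{\mathbf D}=(\mathbf A^{\mathbf D},\nabla f)$. For $f=x$ and $s=0$, this is the model's long-time diffusion coefficient [12].

Take finitely many probes $f_k$, each with its own rate $s_k$. A rate of zero is allowed in a periodic box with $\rho$ bounded away from zero, provided $\mathbf A_k$, $\chi_k$ and $\nabla\chi_k$ have mean-square limits. We measure the model's error in current, gradient and color by

$$\mathcal E[\mathbf D]=\sum_k\Big(\|\mathbf A_k-\mathbf A_k^{\mathbf D}\|^2_{\mathbf D^{-1}}+\|\mathbf G_k-\mathbf G_k^{\mathbf D}\|^2_{\mathbf D}+2s_k\|\chi_k-\chi_k^{\mathbf D}\|^2\Big). \tag{11}$$

The weights $\mathbf D^{-1}$ and $\mathbf D$ are those with which currents and gradients enter the dissipation. Minimizing (11) appears to require a nonlinear fit, with (10) solved for each trial field. In fact the minimum can be written down.

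Form the $3\times3$ matrices

$$\mathbf M_A(\mathbf r)=\sum_k\mathbf A_k\mathbf A_k^{\mathsf T},\qquad \mathbf M_G(\mathbf r)=\sum_k\mathbf G_k\mathbf G_k^{\mathsf T}. \tag{12}$$

We assume that $\chi_k\in\mathcal H$ and that both matrices are bounded and uniformly positive definite. Positive definiteness means that the probes produce currents and gradients in all directions. The local self-diffusion tensor is then

$$\boxed{\mathbf D^*(\mathbf r)=\mathbf M_G^{-1/2}\left(\mathbf M_G^{1/2}\mathbf M_A\mathbf M_G^{1/2}\right)^{1/2}\mathbf M_G^{-1/2}.} \tag{13}$$

It is the unique symmetric positive definite solution of $\mathbf D^*\mathbf M_G\mathbf D^*=\mathbf M_A$.

Our main result consists of three statements, proved in Sections S1.1 and S1.2. They hold for any dynamics meeting the assumptions above, including deterministic many-body dynamics.

First, the error of every admissible model can be evaluated without solving that model:

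$$\mathcal E[\mathbf D]=\sum_k\|\mathbf A_k-\mathbf D\mathbf G_k\|^2_{\mathbf D^{-1}}. \tag{14}$$

Second, $\mathbf D^*$ is the unique global minimizer. With $\mathcal E^*=\mathcal E[\mathbf D^*]$,

$$\mathcal E[\mathbf D]=\mathcal E^*+\sum_k\|(\mathbf D-\mathbf D^*)\mathbf G_k\|^2_{\mathbf D^{-1}}. \tag{15}$$

No admissible profile, from any method, can therefore have an error below $\mathcal E^*$. The integrand of (14) at $\mathbf D^*$ shows where a local description fails.

Third, the predicted global transport satisfies

$$\Big|\sum_k\big(K_k^{\mathbf D^*}-K_k\big)\Big|\le\tfrac12\mathcal E^*. \tag{16}$$

For the standard probes at $s=0$, the model thus reproduces $(D_x+D_y+D_z)/3$ to within $\mathcal E^*/6$. This bound is quadratic in the local misfit $\mathbf A_k-\mathbf D^*\mathbf G_k$.

The right side of (14) is a constitutive-error functional of the type introduced by Prager and Synge [13]. Kohn and Vogelius [14] minimized such a functional pointwise in impedance tomography, and we borrow that algebra. Related functionals are used in coarse-graining [15] and in learning diffusion models [16]. The new step is that, by (5), equilibrium MD supplies an exactly balanced current and color even though it obeys no diffusion equation. This turns the algebra into a GK formula with a measurable error.

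The construction has four further properties.

- **Exactness.** If $\mathbf A_k=\mathbf D_0\mathbf G_k$ for an admissible $\mathbf D_0$, as for Smoluchowski dynamics, then $\mathbf D^*=\mathbf D_0$ for every allowed choice of probes and rates.
- **Finite regions.** To obtain one tensor per region of a partition, replace each matrix $\mathbf M$ in (13) by $\int_l d\mathbf r\,\rho\mathbf M$. Equations (15) and (16) then hold within the class of regionwise constant tensors. Only the integrated matrices need be positive definite.
- **Covariance.** Under a coordinate change with Jacobian $\mathbf J$ and fixed probes, $\mathbf A\to\mathbf J\mathbf A$ and $\mathbf G\to\mathbf J^{-\mathsf T}\mathbf G$. Hence $\mathbf D^*\to\mathbf J\mathbf D^*\mathbf J^{\mathsf T}$.
- **Finite times.** The same formula gives the best fit to relaxation over a finite time window (Section S1.3).

## 4. Computational Methods

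One unbiased equilibrium trajectory provides all the required quantities. For frames separated by $\delta t$, the midpoint rule for (3) gives the backward recursion

$$\xi_j=e^{-s\delta t}\xi_{j+1}+e^{-s\delta t/2}\,[f(\mathbf q_{j+1})-f(\mathbf q_j)].$$

Frames within several times $1/s$ of the end are discarded. Averaging $\xi_j$ and $\mathbf v_j\xi_j$ by position gives $\chi$ and $\mathbf A$, and one spatial derivative gives $\mathbf G$. Equation (13) is then evaluated at each point or in each region.

The standard probes with small $s$ target long-time transport. Directions bounded by walls require $s>0$. Further probes or rates test whether one tensor describes several length and time scales. Statistical errors are discussed in Section S1.5.

## 5. Demonstration of the Local Diffusion Tensor

### 5.1 Homogeneous System

Translation invariance makes each $\chi_k$ constant for the standard probes, so $\mathbf M_G=\mathbf I$. The vectors $\mathbf A_k$ are the columns of $\int_0^\infty dt\,e^{-st}\langle\mathbf v(0)\mathbf v(t)^{\mathsf T}\rangle$. This matrix is symmetric by time reversal and nonnegative by (6), so it equals $\mathbf D^*$. As $s\to0$, (1) is recovered in every region, including any anisotropy caused by the box shape.

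### 5.2 Planar Inhomogeneous Liquid

Suppose the system is invariant under translations and reflections in $y$ and $z$. Then $\chi$ vanishes for the probes $y$ and $z$, and both matrices in (12) are diagonal. At $s=0$, the parallel components of $\mathbf D^*$ equal the thin-slab limit of (2) wherever that limit is positive. For the normal component in a periodic box, (8) gives

$$D^*_{xx}(x)=\frac{D_x\,\bar\rho}{\rho(x)\,|1+\chi'(x)|},\qquad \chi(x)=\int_0^\infty dt\,\langle v_x(t)\rangle_x. \tag{17}$$

This is a GK form of the flux-to-gradient ratio used in Ref. [10]. If $1+\chi'>0$, integration over the box gives

$$\frac1L\int_0^L\frac{\bar\rho\,dx}{\rho D^*_{xx}}=\frac1{D_x}.$$

The Lifson-Jackson relation [17] then holds exactly for the molecular system.

As an example, place independent Brownian particles with constant diffusivity $D_0$ in the force $\sin(2\pi x/L)$ of Ref. [1], with $L=14.3$ and $k_BT=1$. Put $a=L/2\pi$. At $s=0$, (10) makes $\rho G_x$ constant, and the unweighted spatial mean of $G_x$ is one. Therefore

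$$G_x=\frac{e^{a\cos(2\pi x/L)}}{I_0(a)},\qquad A_x=D_0G_x,$$

where $I_0$ is a modified Bessel function. The thin-slab coefficient (2) varies by a factor $e^{2a}\approx95$ across the box. Equation (13) returns $D_0$ everywhere.

### 5.3 Confined Particle with Memory

Consider a generalized Langevin equation with mass $m$, friction kernel $\zeta(t)$ and potential $\kappa x^2/2$. Let a hat denote a Laplace transform. The mean trajectory from $(x_0,v_0)$ is

$$\hat x=\frac{(ms+\hat\zeta)x_0+mv_0}{Q},\qquad Q=ms^2+s\hat\zeta+\kappa.$$

The conditional mean of $\xi$ is $s\hat x-x_0$. Thus $A=sk_BT/Q$ and $G=s(ms+\hat\zeta)/Q$, giving

$$D^*=\frac{k_BT}{ms+\hat\zeta(s)}. \tag{18}$$

As $s\to0$, (2) vanishes, while $D^*$ tends to the Einstein value found by the restraint methods [4,6].

For comparison, an uncorrected covariance estimator [7] at lag $t$ has the density-weighted mean $\langle\Delta x^2\rangle/2t$. With constant friction $\zeta$ and relaxation rates $\lambda_1\ll\lambda_2$, this equals

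$$\frac{k_BT}{\zeta}\,\frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}\left[\frac{1-e^{-\lambda_1t}}{\lambda_1t}-\frac{1-e^{-\lambda_2t}}{\lambda_2t}\right].$$

The bracket approaches one only for $\lambda_1t\ll1\ll\lambda_2t$, where it is $1-\lambda_1t/2-1/(\lambda_2t)$ to leading order. Even the best lag leaves a relative error asymptotic to $\sqrt{2\lambda_1/\lambda_2}\simeq\sqrt{2m\kappa}/\zeta$. The relative error of (18) is at most $ms/\zeta$, which is of order $m$ rather than $\sqrt m$.

### 5.4 Inhomogeneous System with Inertia, Memory and Anisotropic Friction

This order of accuracy extends to any smooth periodic potential $V$. Set $k_BT=1$. Let $\mathbf y\in\mathbb R^n$ consist of a scaled momentum $\mathbf p\in\mathbb R^3$ and any number of auxiliary memory variables, as in Ref. [18]:

$$d\mathbf q=\frac{\mathbf p}{\epsilon}dt,\qquad d\mathbf y=-\frac{\widetilde{\nabla V}}{\epsilon}dt-\frac{\boldsymbol\Gamma(\mathbf q)\mathbf y}{\epsilon^2}dt+\frac{(\boldsymbol\Gamma+\boldsymbol\Gamma^{\mathsf T})^{1/2}}{\epsilon}d\mathbf W. \tag{19}$$

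Here $\mathbf W$ is a Wiener process, and a tilde pads a vector with zeros to length $n$. The momentum and memory relaxation times are proportional to $\tau=\epsilon^2$. The matrix $\boldsymbol\Gamma$ is smooth and periodic, with $\mathbf y\cdot\boldsymbol\Gamma\mathbf y\ge\gamma|\mathbf y|^2$ for some $\gamma>0$.

Let $\mathbf D_0(\mathbf r)$ be the momentum block of $\boldsymbol\Gamma^{-1}$, which is symmetric for reversible dynamics. It is the inverse of the time-integrated friction at fixed position.

Suppose the model gradients $\mathbf G_k^{\mathbf D_0}$ span $\mathbb R^3$ at every point. This can fail for the three standard probes in strongly contrasted media [19], but adding finitely many Fourier probes with $s>0$ always restores it. Section S1.4 proves this, and shows that for fixed rates $s_k\ge0$,

$$\max_{\mathbf r}|\mathbf D^*-\mathbf D_0|=O(\tau),\qquad \mathcal E^*=O(\tau^2),\qquad \sum_k\big(K_k^{\mathbf D^*}-K_k\big)=O(\tau^2). \tag{20}$$

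The last estimate is one order better than the exact inverse friction $\mathbf D_0$ achieves in general. For example, a free particle with constant friction has $K=1/(\zeta+\tau s)$, whereas $K^{\mathbf D_0}=1/\zeta$. The difference $\mathbf D^*-\mathbf D_0$ absorbs the leading effect of inertia and memory on the summed global transport.

## 6. Conclusions

A local velocity correlation gives a color current, and a local mean displacement gives the gradient that drives it. Combining them through (13) yields the best Smoluchowski tensor in the sense of (11), its exact error, and a quadratic bound on the error in global diffusion. The bulk GK relation, the parallel coefficients of Hunter et al., the planar color-flux ratio and the harmonic-restraint result all follow as special cases.

Optimality refers to the chosen probes and rates, and a small $\mathcal E^*$ certifies only those responses and their linear combinations. For deterministic many-body dynamics, the regularity of $\chi$ and the positivity of (12) are assumptions, and $\mathcal E^*$ must be measured. The sampling cost in molecular simulations remains to be tested.

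## Supplementary Information

### S1.1 Error identity and optimal tensor

For one probe let $e=\chi-\chi^{\mathbf D}$, so that $\nabla e=\mathbf G-\mathbf G^{\mathbf D}$. Subtracting (10) from (5) with $\phi=e$ gives

$$(\mathbf A-\mathbf A^{\mathbf D},\nabla e)=-s\|e\|^2.$$

Since $\mathbf A-\mathbf D\mathbf G=(\mathbf A-\mathbf A^{\mathbf D})-\mathbf D\nabla e$, expansion of the square gives

$$\|\mathbf A-\mathbf D\mathbf G\|^2_{\mathbf D^{-1}}=\|\mathbf A-\mathbf A^{\mathbf D}\|^2_{\mathbf D^{-1}}+\|\nabla e\|^2_{\mathbf D}+2s\|e\|^2. \tag{S1}$$

Summing over probes proves (14).

Apart from the weight $\rho$, the integrand of (14) is

$$\operatorname{tr}(\mathbf D^{-1}\mathbf M_A)+\operatorname{tr}(\mathbf D\mathbf M_G)-2\sum_k\mathbf A_k\cdot\mathbf G_k.$$

Substituting $\mathbf M_A=\mathbf D^*\mathbf M_G\mathbf D^*$ turns it into

$$2\operatorname{tr}(\mathbf D^*\mathbf M_G)-2\sum_k\mathbf A_k\cdot\mathbf G_k+\operatorname{tr}\big[(\mathbf D-\mathbf D^*)\mathbf D^{-1}(\mathbf D-\mathbf D^*)\mathbf M_G\big]. \tag{S2}$$

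Only the last term depends on $\mathbf D$. It is nonnegative and, because $\mathbf M_G$ is positive definite, vanishes only at $\mathbf D=\mathbf D^*$. This proves (15) and uniqueness almost everywhere. For regionwise constant tensors, integrate over each region before substituting.

### S1.2 Bound on global transport

For every $\psi\in\mathcal H$, (5) and (10) imply

$$K=(\mathbf A,\nabla f+\nabla\psi)+s(\chi,\psi),\qquad K^{\mathbf D}=(\mathbf A^{\mathbf D},\nabla f+\nabla\psi)+s(\chi^{\mathbf D},\psi).$$

Using $\psi=\chi$ and $\psi=\chi^{\mathbf D}$ gives the complementary Dirichlet and Thomson bounds

$$0\le\|\nabla e\|_{\mathbf D}^2+s\|e\|^2=\|\mathbf G\|_{\mathbf D}^2+s\|\chi\|^2-K^{\mathbf D},$$

$$0\le\|\mathbf A-\mathbf A^{\mathbf D}\|^2_{\mathbf D^{-1}}+s\|e\|^2=\|\mathbf A\|^2_{\mathbf D^{-1}}+s\|\chi\|^2-2K+K^{\mathbf D}.$$

Also, $s\|\chi\|^2=K-(\mathbf A,\mathbf G)$. Hence, for each probe and every admissible tensor,

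$$(\mathbf A,\mathbf G)-\|\mathbf A\|^2_{\mathbf D^{-1}}\le K^{\mathbf D}-K\le\|\mathbf G\|^2_{\mathbf D}-(\mathbf A,\mathbf G). \tag{S3}$$

After summation over probes, this interval has width $\mathcal E[\mathbf D]$. At $\mathbf D^*$ it is centered on zero, because $\operatorname{tr}[(\mathbf D^*)^{-1}\mathbf M_A]=\operatorname{tr}(\mathbf D^*\mathbf M_G)$. This proves (16). The same trace identity holds for the regionwise matrices.

### S1.3 Finite time windows

Define

$$u(\mathbf r,t)=\langle f(\mathbf q(t))\rangle_{\mathbf r},\qquad \mathbf a(\mathbf r,t)=\langle\mathbf v(0)[f(\mathbf q(t))-f(\mathbf q(0))]\rangle_{\mathbf r}.$$

Assume that $u-f$ is square integrable in time with values in $\mathcal H$. Stationarity gives

$$(u-f,\phi)=\langle\phi(\mathbf q(-t))[f(\mathbf q(0))-f(\mathbf q(-t))]\rangle.$$

Differentiating yields $(\partial_tu,\phi)=-(\mathbf a,\nabla\phi)$.

The model solution $u^{\mathbf D}$ starts from $f$ and obeys the same equation with $\mathbf a^{\mathbf D}=\mathbf D\nabla u^{\mathbf D}$. For $e=u-u^{\mathbf D}$, the cross term in the expansion used for (S1) is now $d\|e\|^2/dt$. Therefore

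$$\int_0^{t_1}dt\,\|\mathbf a-\mathbf D\nabla u\|^2_{\mathbf D^{-1}}=\|e(t_1)\|^2+\int_0^{t_1}dt\,\Big(\|\mathbf a-\mathbf a^{\mathbf D}\|^2_{\mathbf D^{-1}}+\|\nabla e\|^2_{\mathbf D}\Big). \tag{S4}$$

The left side bounds $\|e(t)\|^2$ for all $t\le t_1$. By (S2), its sum over probes is minimized by (13) with

$$\mathbf M_A=\sum_k\int_0^{t_1}dt\,\mathbf a_k\mathbf a_k^{\mathsf T},\qquad \mathbf M_G=\sum_k\int_0^{t_1}dt\,\nabla u_k\nabla u_k^{\mathsf T},$$

provided these matrices are bounded and uniformly positive definite.

### S1.4 Accuracy with inertia and memory

We use a multiscale expansion [12] and control its remainder by a hypocoercive argument of the type in Ref. [20].

The equilibrium measure of (19) is $\rho\propto e^{-V}$ times a standard Gaussian in $\mathbf y$. Norms and means in this section refer to that measure, and a bar denotes the average over $\mathbf y$. Constants $C$ are independent of $0<\epsilon\le1$ and $0<s\le s_0$, for any fixed $s_0$.

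The generator is $\mathcal L=\epsilon^{-1}\mathcal T+\epsilon^{-2}\mathcal S$, with

$$\mathcal T=\mathbf p\cdot\nabla_{\mathbf r}-\nabla V\cdot\nabla_{\mathbf p},\qquad \mathcal S=-\nabla_{\mathbf y}^\dagger\cdot\boldsymbol\Gamma^{\mathsf T}\nabla_{\mathbf y},\qquad \nabla_{\mathbf y}^\dagger=\mathbf y-\nabla_{\mathbf y}.$$

The operator $\mathcal T$ is antisymmetric, and $-(w,\mathcal Sw)\ge\gamma\|\nabla_{\mathbf y}w\|^2$. The operator $\mathcal S$ preserves Hermite degree in $\mathbf y$, so it is invertible on each positive degree.

**Uniform estimate.** Let $w$ be smooth and square integrable, with

$$(s-\mathcal L)w=g+\epsilon^{-1}\nabla_{\mathbf y}^\dagger\cdot\mathbf b.$$

Put $B=\|g\|+\|\mathbf b\|$ and $Y=\epsilon^{-1}\|\nabla_{\mathbf y}w\|$. We claim that

$$\|w-\langle w\rangle\|+Y\le CB. \tag{S5}$$

Since $s\langle w\rangle=\langle g\rangle$, we may subtract both means. Pairing the equation with $w$ gives

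$$\gamma Y^2\le\|g\|\,\|w\|+\|\mathbf b\|\,Y. \tag{S6}$$

The integrations by parts are justified by a cutoff at $|\mathbf y|\sim M$, whose gradient is $O(1/M)$, followed by $M\to\infty$. The Gaussian Poincaré inequality gives $\|w-\bar w\|\le\epsilon Y$.

To bound $\bar w$, solve

$$s\phi-\rho^{-1}\nabla\cdot(\rho\mathbf D_0\nabla\phi)=\bar w.$$

Because $\bar w$ has zero mean, elliptic regularity bounds $\phi$ and its first two derivatives in norm by $C\|\bar w\|$. Set $\phi_1=-\mathbf y\cdot\boldsymbol\Gamma^{-1}\widetilde{\nabla\phi}$, so that $\mathcal S^\dagger\phi_1=\mathcal T\phi$. Then

$$(s-\mathcal L^\dagger)(\phi+\epsilon\phi_1)=s\phi+s\epsilon\phi_1+\mathcal T\phi_1.$$

The right side has $\mathbf y$-average $\bar w$ and norm at most $C\|\bar w\|$. Pairing it with $w$ gives

$$\|\bar w\|^2\le|(\phi+\epsilon\phi_1,g)|+|(\nabla_{\mathbf y}\phi_1,\mathbf b)|+C\|\bar w\|\,\|w-\bar w\|.$$

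Hence $\|w\|\le C(B+Y)$. Substitution in (S6) gives $Y^2\le CB(B+Y)$, which proves (S5).

**Spatial derivatives.** Suppose $(s-\mathcal L)R=g$, with $R$ square integrable, $\langle R\rangle=0$ and $g$ smooth. Hörmander's theorem makes $R$ smooth. For a spatial multi-index $\alpha$,

$$(s-\mathcal L)\partial^\alpha R=\partial^\alpha g-\sum_{\beta<\alpha}\binom\alpha\beta\Big[\epsilon^{-1}(\partial^{\alpha-\beta}\nabla V)\cdot\nabla_{\mathbf p}\partial^\beta R+\epsilon^{-2}\nabla_{\mathbf y}^\dagger\cdot(\partial^{\alpha-\beta}\boldsymbol\Gamma^{\mathsf T})\nabla_{\mathbf y}\partial^\beta R\Big].$$

Each added term has the form allowed in (S5) and contributes at most $C\epsilon^{-1}\|\nabla_{\mathbf y}\partial^\beta R\|$ to $B$. The mean of $\partial^\alpha R$ is controlled by a lower derivative, since $\langle\partial_jw\rangle=\langle w\,\partial_jV\rangle$. Induction therefore gives

$$\|\partial^\alpha R\|+\epsilon^{-1}\|\nabla_{\mathbf y}\partial^\alpha R\|\le C_\alpha\sum_{\beta\le\alpha}\|\partial^\beta g\|. \tag{S7}$$

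At each step, square integrability follows by first applying (S5) to a difference quotient.

**Expansion.** The conditional mean $h(\mathbf r,\mathbf y)$ of $\xi(0)$ has zero mean and solves $(s-\mathcal L)h=\epsilon^{-1}\mathcal Tf$. Define

$$h_0=\chi^{\mathbf D_0},\qquad h_1=\mathbf y\cdot\boldsymbol\Gamma^{-\mathsf T}\widetilde{\mathbf G^{\mathbf D_0}},\qquad \mathcal Sh_2=sh_0-\mathcal Th_1,\qquad \mathcal Sh_3=sh_1-\mathcal Th_2.$$

The source for $h_2$ is even in $\mathbf y$ and has zero $\mathbf y$-average by (10). The source for $h_3$ is odd. Both equations thus have polynomial solutions with zero $\mathbf y$-average, respectively even and odd. Their coefficients are smooth in $\mathbf r$, with bounds uniform in $s$.

Since $\mathcal Sh_1=-\mathcal T(f+h_0)$, the remainder $R=h-\sum_{j=0}^3\epsilon^jh_j$ satisfies

$$(s-\mathcal L)R=-\epsilon^2(sh_2-\mathcal Th_3+\epsilon sh_3),\qquad \langle R\rangle=0.$$

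By (S7), $\|\partial^\alpha R\|=O(\epsilon^2)$ and $\|\nabla_{\mathbf y}\partial^\alpha R\|=O(\epsilon^3)$. Gaussian integration by parts gives

$$\chi=\chi^{\mathbf D_0}+\bar R,\qquad \mathbf A=\epsilon^{-1}\overline{\mathbf ph}=\mathbf D_0\mathbf G^{\mathbf D_0}+\epsilon^2\,\overline{\mathbf ph_3}+\epsilon^{-1}\overline{\nabla_{\mathbf p}R}.$$

Sobolev embedding now yields, uniformly in position,

$$\mathbf G=\mathbf G^{\mathbf D_0}+O(\epsilon^2),\qquad \mathbf A=\mathbf D_0\mathbf G^{\mathbf D_0}+O(\epsilon^2). \tag{S8}$$

For two rates, $(s-\mathcal L)(h^{(s)}-h^{(s')})=(s'-s)h^{(s')}$. Equation (S7) therefore shows that the limit $s\to0$ exists in all these norms, so (S8) also holds at $s=0$.

The map (13) is smooth on pairs of positive definite matrices and returns $\mathbf D_0$ for the leading terms of (S8). The spanning assumption thus gives the first estimate in (20). Equations (14), (15) and (S8) give $\mathcal E^*\le\mathcal E[\mathbf D_0]=O(\epsilon^4)$. Equation (16) then gives the third estimate.

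**Spanning probes.** Fix $s>0$. Let $w_j$ be the fundamental sine and cosine along each box axis. Their gradients span $\mathbb R^3$ everywhere. The probe

$$f_j=w_j-(s\rho)^{-1}\nabla\cdot(\rho\mathbf D_0\nabla w_j)$$

has model color $w_j$. Its Fourier partial sums converge with all derivatives, so their model gradients converge uniformly to $\nabla w_j$. By linearity, the gradients produced by finitely many Fourier modes already span $\mathbb R^3$ at every point.

### S1.5 Comment on statistical errors

Equations (14)–(16) concern exact ensemble averages. By (6), the variance of $\xi$ is $K/s$, so reducing $s$ increases the noise in $\chi$. Spatial differentiation amplifies it further. Squaring noisy fields also biases (12), which can be avoided by using symmetrized products from independent trajectories.

The final matrix operation does not amplify relative errors. Equation (13) is the matrix geometric mean of $\mathbf M_G^{-1}$ and $\mathbf M_A$, which is monotone and homogeneous of degree $1/2$ in each argument [21]. If both estimated matrices lie between $e^{-\delta}$ and $e^{\delta}$ times their true values as quadratic forms, so does the estimated $\mathbf D^*$.
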